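# A direct proof of the normal form for Koszul duals of supersolvable Orlik–Solomon and Varchenko–Gel'fand algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Almousa, Reiner and Sundaram found explicit quadratic Gröbner bases for the Koszul duals of the Orlik–Solomon and graded Varchenko–Gel'fand algebras of supersolvable matroids and oriented matroids. We prove their theorem directly from the definitions, for both algebras at once and over every field. The proof rests on one application of the Leibniz rule inside a flat of rank three. It uses no broken circuits, Koszulity, dimension count, Poincaré–Birkhoff–Witt theorem or diamond lemma. We also prove their branching rules for an arbitrary modular coatom, and show that the supersolvable Koszul duals have no zero divisors.

## 1. The theorem

Fix a field $K$. Let $M$ be either a simple matroid, in which case $\varepsilon=1$, or a simple oriented matroid, in which case $\varepsilon=-1$. Its finite ground set is $E$. *Lines* and *planes* are flats of rank two and three, and $\vee$ denotes join.

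Let $A=A(M)=K\langle x_e:e\in E\rangle/I$. The ideal $I$ is generated by all $x_e^2$, all $x_ex_f+\varepsilon x_fx_e$, and one element
$$
\partial_C=\sum_{a=1}^m\sigma_a\,x_{c_1}\cdots\widehat{x_{c_a}}\cdots x_{c_m}
$$
for each circuit $C=\{c_1,\dots,c_m\}$.

- If $\varepsilon=1$, then $\sigma_a=(-1)^{a-1}$, and $A$ is the Orlik–Solomon algebra.
- If $\varepsilon=-1$, then the $\sigma_a$ are the signs of a signed circuit on $C$, and $A$ is the graded Varchenko–Gel'fand algebra.

The quadratic dual is $A^!=K\langle y_e:e\in E\rangle/J$. Here $J$ is generated by $I_2^\perp$, and the words $y_ey_f$ are the basis dual to the words $x_ex_f$.

Define signs $\chi(j,k)$ for $j\ne k$ as follows. If $\varepsilon=1$, put $\chi(j,k)=1$. If $\varepsilon=-1$, choose a chirotope on each line, and let $\chi(j,k)$ be the value of the one chosen on $j\vee k$. Put $\chi(j,j)=0$. In both cases $\chi(k,j)=\varepsilon\chi(j,k)$.

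For linear forms $a,b$ write $[a,b]=ab-\varepsilon ba$. For a point $j$ of a line $L$, put
$$
r(j,L)=\sum_{k\in L}\chi(j,k)\,[y_j,y_k].
$$
For $i\neq j$, normalize this element as
$$
r_{ji}=\chi(j,i)\,r(j,i\vee j)=y_jy_i-\varepsilon y_iy_j+q_{ji}.\tag{1}
$$
The remainder $q_{ji}$ is quadratic and involves only letters indexed by $(i\vee j)\setminus\{i\}$.

The matroid $M$ is *supersolvable* if it has a complete flag $\varnothing=F_0\subset\dots\subset F_\rho=E$ of modular flats. We use only the following consequence of the modular rank identity:
$$
\text{every line contained in }F_p\text{ meets }F_{p-1}.\tag{2}
$$
Put $E_p=F_p\setminus F_{p-1}$. Call $(j,i)$ *retrograde* if $j$ lies in a later block than $i$.

Order the letters so that those from earlier blocks are larger. Order words first by length and then lexicographically from the right. This is a monomial order.

**Theorem A** (the main theorem of [ARS], Theorem 5.18). *Let $M$ have a complete flag of flats satisfying (2), for example a modular flag.*

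1. *The $r_{ji}$ with $(j,i)$ retrograde form a reduced Gröbner basis of $J$, with initial words $y_jy_i$. The set of all $r(j,L)$ is also a Gröbner basis of $J$.*
2. *The standard words are the products $m_1\cdots m_\rho$, where $m_p$ is any word in $\{y_e:e\in E_p\}$. They form a basis of $A^!$.*
3. *The Hilbert series of $A^!$ is $\prod_{p=1}^{\rho}(1-|E_p|\,t)^{-1}$.*

In [ARS] the data are also described as an ordered partition of $E$ into $\operatorname{rk}M$ blocks, such that any two points of a block are collinear with a point of an earlier block. This case is covered. Any point of $E_p$, together with the earlier blocks, spans $E_p$. Since there are $\operatorname{rk}M$ blocks, each such point must raise the rank by one. So the partial unions are flats satisfying (2).

The printed formula for the oriented $r_{ji}$ in [ARS, Definition 5.16] begins $y_jy_i-y_iy_j$. Its definition there as a multiple of $r(j,L)$ requires the plus sign given by (1).

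## 2. Previous work and what is new

The difficulty in Theorem A is the linear independence of the words $m_1\cdots m_\rho$. In [ARS] this is proved by computing the Hilbert series of $A^!$ from four earlier results:

1. The broken-circuit basis theorem. It has separate proofs for Orlik–Solomon algebras (see [OT]) and Varchenko–Gel'fand algebras [Co, DB].
2. The Björner–Ziegler description of broken circuits in supersolvable matroids [BZ]. With (1) of this list, it gives a quadratic Gröbner basis for $A$ [Pe, DB].
3. The theorem that a quadratic Gröbner basis implies Koszulity.
4. The identity $\operatorname{Hilb}(A,-t)\operatorname{Hilb}(A^!,t)=1$, which comes from Priddy's resolution [Pr].

The shortest route I know through the literature replaces the last two items by the theorem that the quadratic dual of a PBW algebra is PBW [PP, Ch. 4]. That route still needs a basis theorem for $A$, and then a duality theorem to transfer it to $A^!$.

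For Orlik–Solomon algebras there is also a Lie-theoretic route. The holonomy Lie algebra is an iterated semidirect product of free Lie algebras, and the Poincaré–Birkhoff–Witt theorem then gives the basis. This decomposition goes back to Kohno [K2] and Falk–Randell [FR]; see also [CCX]. Guo and Liu [GL] prove it over $\mathbb Q$ for supersolvable, and more generally hypersolvable, geometric lattices. For the braid arrangement, the oriented analogue appears in loop space homology [CG].

Closest to our method is Löfwall [L, §4.1]. He defines the action on the free factor and checks the relations by computation, for graphic matroids and for the Fano plane.

We prove the following statement directly. Theorem A follows by iterating it.

**Theorem B.** *Let $F$ be a coatom of $M$ that meets every line, that is, a modular coatom. Put $D=E\setminus F$, $B=A(M|F)$ and $T=K\langle y_j:j\in D\rangle$. Then multiplication*
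$$
\mu:B^!\otimes T\longrightarrow A^!
$$
*is bijective.*

The new ingredient is Step 1 of its proof. It verifies all the compatibility conditions with one short calculation, for lines of any size, with or without orientation. As a result, we need none of the four items above, no duality theorem, and no information about $A$ beyond its quadratic relations. Theorem B does not assume supersolvability, and to my knowledge it is new in this generality for oriented matroids.

The other ingredients are classical:

- Proving a normal form by letting the generators act on normal forms is van der Waerden's trick.
- Treating both algebras with one sign function follows Forge and Las Vergnas [FL].
- Lemma 1 is due to Kohno [K1] for $\varepsilon=1$ and to [ARS] for $\varepsilon=-1$. We reprove it.
- For $\varepsilon=1$, Lemma 2 refines the familiar fact that the sum of the generators of a flat commutes with each of them.

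## 3. Proof

In the oriented case we use two textbook rules for chirotopes [BLSWZ, §3.5]. They hold for all oriented matroids. For real vector configurations they are elementary properties of determinants.

**(O1)** Three distinct collinear points $i,j,k$ carry a signed circuit with respective signs $\chi(j,k)$, $\chi(k,i)$, $\chi(i,j)$.

**(O2)** Let $\psi$ be a chirotope of a plane $P$, and let $e\ne f$ be points of $P$. Up to an overall sign, the function $\psi(f,e,\cdot)$ depends only on the line $e\vee f$. It is the signed cocircuit vanishing on that line. For a line $L\subset P$ avoiding $f$, the function $\psi(f,\cdot,\cdot)$ restricts to a chirotope of $L$.

**Lemma 1.** *The elements $r(j,L)$ span $I_2^\perp$. For each line $L$ we have $\sum_{j\in L}r(j,L)=0$.*

*Proof.* A quadratic element is orthogonal to the squares and the commutation relations exactly when it has the form
$$
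\sum_{j\ne k}\chi(j,k)\,g(j,k)\,y_jy_k,\qquad g(k,j)=-g(j,k).
$$
The remaining quadratic relations of $A$ come from collinear triples. By (O1), or by definition when $\varepsilon=1$, they can be written as
$$
\chi(i,j)x_ix_j+\chi(j,k)x_jx_k+\chi(k,i)x_kx_i .
$$
Orthogonality to these says that $g(i,j)+g(j,k)+g(k,i)=0$.

Equivalently, on each line $L$ there are scalars $a_j$ with $g(j,k)=a_j-a_k$. To find them, fix $o\in L$ and take $a_o=0$ and $a_j=g(j,o)$. Each pair of points lies on exactly one line, and the contribution of $L$ is
$$
\sum_{j,k\in L}\chi(j,k)(a_j-a_k)\,y_jy_k=\sum_{j\in L}a_j\,r(j,L).
$$
This proves the first claim. Taking all $a_j=1$ proves the second. ∎

**Lemma 2.** *Let $\ell$ be a line in a plane $P$. There is a linear form $s$ such that, for every $e\in\ell$,*
$$
[s,y_e]=\sum_{L}\pm\, r(e,L)
$$
*in the free algebra. The sum is over the lines $L\ne\ell$ with $e\in L\subset P$.*

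*Proof.* Put $s=\sum_{k\in P\setminus\ell}c(k)y_k$. If $\varepsilon=1$, take $c=1$. If $\varepsilon=-1$, take $c$ to be a signed cocircuit of $M|P$ vanishing on $\ell$.

The sets $L\setminus\{e\}$ partition $P\setminus\ell$. On each of them $c=\pm\chi(e,\cdot)$, with a constant sign. In the oriented case this follows from (O2), with any $f\in\ell\setminus\{e\}$. So the part of $s$ supported on $L$ contributes $\pm r(e,L)$. ∎

### Proof of Theorem B

Call $r(e,L)$ *inner* if $L\subseteq F$, and *outer* otherwise. By Lemma 1, the inner relations define $B^!$, and all the relations together define $A^!$. In particular $\mu$ is defined.

A line not contained in $F$ has exactly one point in $F$. Hence, by the second part of Lemma 1, the outer relations have the same span as the $r_{ji}$ with $j\in D$ and $i\in F$. For these pairs, $q_{ji}\in T$.

**Step 1. Modulo the ideal generated by the outer relations, every inner relation commutes with $T$.**

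Write $\equiv$ for congruence modulo this ideal. Take an inner relation $r=r(i,L)$ and a point $j\in D$. Apply Lemma 2 to the line $\ell=i\vee j$ in the plane $P=L\vee j$.

Since $P\cap F=L$, the only line of $P$ contained in $F$ is $L$. It meets $\ell$ only at $i$. Therefore
$$
[s,y_i]\equiv\pm r,\qquad [s,y_k]\equiv0\quad\text{for }k\in\ell\setminus\{i\}.
$$
For linear forms $a,b$ we have the Leibniz rule
$$
s\,ab-ab\,s=[s,a]\,b+\varepsilon\,a\,[s,b].
$$
Apply it to each word of $r_{ji}=y_jy_i-\varepsilon y_iy_j+q_{ji}$. Only the two occurrences of $y_i$ contribute, so
$$
0\equiv s\,r_{ji}-r_{ji}\,s\equiv\varepsilon\,y_j[s,y_i]-\varepsilon\,[s,y_i]\,y_j\equiv\pm(y_jr-ry_j).
$$

**Step 2. The space $W=B^!\otimes T$ is a right $A^!$-module.**

We first let the free algebra act. For $j\in D$, let $y_j$ multiply the second factor on the right. For $i\in F$, define the action of $y_i$ on $v=b\otimes w$ by recursion on the length of the word $w$:
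$$
(b\otimes1)\,y_i=by_i\otimes1,\qquad (vy_j)\,y_i=\varepsilon\,(vy_i)\,y_j-v\,q_{ji}\quad(j\in D).\tag{3}
$$
This is well defined, because $q_{ji}\in T$ and a nonempty word has a unique last letter.

By (3), each $r_{ji}$ with $j\in D$ and $i\in F$ acts as zero. Hence so does every outer relation. For an inner relation $r$, Step 1 now gives
$$
(b\otimes w)\,r=(b\otimes1)\,wr=(b\otimes1)\,rw=br\otimes w=0 .
$$
So the action descends to $A^!$.

**Step 3. The map $\mu$ is bijective.**

We have $(1\otimes1)\cdot\mu(b\otimes w)=b\otimes w$, so $\mu$ is injective. The rules (3) also hold for multiplication in $A^!$, so $\mu$ is a map of right $A^!$-modules. Its image contains $1$, so it is surjective. ∎

### Proof of Theorem A

By (2), Theorem B applies to the coatom $F_{p-1}$ of $M|F_p$ for each $p$. Induction on $p$ shows that the words $m_1\cdots m_\rho$ form a basis of $A^!$. Counting them gives the Hilbert series.

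Let $(j,i)$ be retrograde, with $j\in E_p$. The line $i\vee j$ lies in $F_p$ and meets the flat $F_{p-1}$ only at $i$. So its other points lie in $E_p$. Thus $y_jy_i$ is the only word in (1) ending in a letter from an earlier block, and it is the initial word.

The words with no retrograde factor $y_jy_i$ are exactly the $m_1\cdots m_\rho$. Suppose a nonzero element of $J$ had one of them as its initial word. Reducing its lower terms by the $r_{ji}$ would give a linear dependence among these words in $A^!$, which is impossible. So the retrograde $r_{ji}$ form a Gröbner basis.

They are monic, their initial words are distinct, and all their other words are standard. So this Gröbner basis is reduced. The set of all $r(j,L)$ lies in $J$ and contains these elements up to sign, so it is a Gröbner basis too. ∎

**Example.** For the graphic matroid of the complete graph on four vertices, take $\varepsilon=1$, $F=L=\{12,13,23\}$, $i=12$ and $j=14$. Then $s=y_{13}+y_{23}+y_{34}$. Step 1 brackets $s$ with the relation $[y_{14},y_{12}+y_{24}]$. It concludes that $y_{14}$ commutes with $[y_{12},y_{13}+y_{23}]$ modulo the outer relations.

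## 4. Branching, zero divisors and Koszulity

The proof of Theorem A is complete, and it uses nothing from this section. Here we recover the branching and injectivity theorems of [ARS], and the known Koszulity that justifies the name "Koszul dual". We do not revisit their results on representation stability or permutation characters.

### Branching

Keep the hypotheses of Theorem B. Let $H$ be a group of automorphisms of $M$ that stabilizes $F$. It acts on the $x_e$ and on the $y_e$ by the same permutations, which are signed in the oriented case. Let $X$ be the $KH$-module spanned by the $x_j$ with $j\in D$, or equivalently by these $y_j$.

**Theorem C.** *For every modular coatom $F$, there are split exact sequences of graded $KH$-modules*
$$
0\to X\otimes A^!(-1)\to A^!\to B^!\to0,\tag{4}
$$
$$
0\to B\to A\to X\otimes B(-1)\to0.\tag{5}
$$

For supersolvable $M$, these are the sequences of [ARS, Theorem 7.1]. Sequence (5) is proved there for every modular coatom using broken circuits; compare [OT, Lemma 3.80]. We prove it by the usual contraction argument instead.

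*Proof of (4).* Splitting off the last letter gives $T=K\oplus(T\otimes X)$. So Theorem B gives
$$
A^!=B^!\oplus\bigoplus_{j\in D}A^!y_j\;\cong\;B^!\oplus\bigl(X\otimes A^!(-1)\bigr),
$$
and all these identifications are $H$-equivariant.

Every word in an outer relation contains a letter from $D$. So setting those letters to zero defines an algebra map $A^!\to B^!$, and this map is the projection in (4). ∎

*Proof of (5).* It suffices to show that the equivariant map
$$
B\oplus(B\otimes X)\to A,\qquad \Bigl(b,\sum_{j\in D} b_j\otimes x_j\Bigr)\mapsto b+\sum_{j\in D}b_jx_j
$$
is bijective.

Any two points $j\ne k$ of $D$ are collinear with some $i\in F$. Therefore
$$
x_jx_k=\pm x_ix_j\pm x_ix_k.\tag{6}
$$
Repeated use of (6) leaves at most one factor from $D$ in each monomial. This proves surjectivity.

For injectivity, fix $j\in D$ and let $N=M/j$. Define $A(N)$ by the same presentation, although $N$ need not be simple. We have $N|F=M|F$, and each $k\in D\setminus\{j\}$ is parallel in $N$ to exactly one $i\in F$. The two-element circuits give $x_k=\pm x_i$. These substitutions turn every other circuit relation into one of $M|F$, up to sign. So $A(N)=B$.

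Monomials on dependent sets vanish in $A(N)$, since $x_e\partial_C=\pm\prod_{f\in C}x_f$ for $e\in C$.

Adjoin to $B$ an element $z$ with $z^2=0$ and $zx_i=-\varepsilon x_iz$, obtaining $B\oplus Bz$. Send $x_j$ to $z$, and send every other $x_e$ to its class in $A(N)=B$. We check that this kills $\partial_C$ for each circuit $C$ of $M$.

- If $j\in C$, then $C\setminus\{j\}$ is a circuit of $N$, with the inherited signs in the oriented case. The image of $\partial_C$ is $\pm\prod_{e\in C\setminus\{j\}}x_e\pm\partial_{C\setminus\{j\}}z=0$.
- If $j$ is outside the span of $C$, then $C$ is a circuit of $N$ with the same relation.
- Otherwise $C$ has rank $|C|-2$ in $N$, so every monomial of $\partial_C$ vanishes.

We obtain an algebra map $A\to B\oplus Bz$ whose composite with $B\to A$ is the identity on $B$. The coefficient of $z$ in the image of $b+\sum_kb_kx_k$ is $b_j$. So if that sum vanishes, then every $b_j$ is zero, and then $b=0$. ∎

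### Zero divisors

**Corollary D.** *In Theorem B, if $B^!$ is a domain, then so is $A^!$. Hence $A^!$ is a domain whenever $M$ is supersolvable.*

*Proof.* Let $\theta$ be the automorphism $y_i\mapsto\varepsilon y_i$ of $B^!$. Let $b,b'\in B^!$, and let $w,w'$ be words of $T$. Induction using (3) gives
$$
(bw)(b'w')=b\,\theta^{|w|}(b')\,ww'+(\text{terms with longer words of }T).
$$
Take two nonzero elements of $A^!=B^!\otimes T$. Let $bw$ and $b'w'$ be their nonzero terms with least word, ordering words by length and then lexicographically. The coefficient of $ww'$ in the product is $b\,\theta^{|w|}(b')$, which is nonzero. ∎

Theorem 5.21 of [ARS] says that right multiplication by $\sum_ec_ey_e^d$, with $d\ge1$, is injective provided each block $E_p$ contains a nonzero coefficient. The $y_e^d$ are distinct basis words, so Corollary D shows that one nonzero coefficient is enough. For $\varepsilon=1$, the domain property also follows from the classical fact that enveloping algebras of Lie algebras are domains.

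### Koszulity

**Corollary E** ([SY, Pe, DB]). *If $M$ is supersolvable, then $A$ and $A^!$ are Koszul.*

*Proof.* For this corollary only, we use two general facts [PP, Ch. 2, §§3 and 5].

- A quadratic algebra is Koszul if and only if its quadratic dual is.
- Let $R\to S$ be a surjection of standard graded algebras. If $S$ is Koszul and has a linear free resolution as a left $R$-module, then $R$ is Koszul.

Sequence (4) is a linear free resolution of $B^!$ as a left $A^!$-module. So $A^!$ is Koszul by induction on the rank.

Using only squares, commutation and the relations (6) at each level of the flag, every monomial in the $x_e$ reduces to products with at most one factor from each $E_p$. These products are independent in $A$, by iterating the decomposition that proved (5). So $A$ is quadratic, and hence Koszul. ∎

For recent results on Koszulity along modular flats of higher corank, see [LLM].
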